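\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{On the roots of $\sigma$-polynomials of graphs\\ with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em $\sigma$-polynomial} of a graph of order $n$ enumerates the partitions of its vertex set into independent sets by their number of parts. Brown and Erey proved that it has only real roots when the chromatic number is at least $n-3$, and asked what happens at $n-4$. We prove that the roots are still real, which is best possible. We also show that, for each fixed $k$, the nonreal roots that occur for chromatic number at least $n-k$ form a bounded set, whereas the roots of all $\sigma$-polynomials are dense in the complex plane.
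\end{abstract}

\section{Introduction}

For a finite simple graph $G$ of order $n$, let $a_i$ count the ways of splitting $V(G)$ into $i$ nonempty independent sets. The {\em $\sigma$-polynomial} of $G$ is
\[ \sigma(G,x)=\sum_{i=\chi(G)}^{n}a_ix^i. \]
Its coefficients are those of the chromatic polynomial in the basis of falling factorials. It goes back to Korfhage \cite{korfhage}, and its roots were studied by Brenti \cite{brenti} and by Brenti, Royle and Wagner \cite{royle}; see \cite{dong} for a survey.

The roots are real for many graphs, among them chordal graphs and complements of triangle-free graphs. They are not always real, the smallest exceptions being two graphs with $n=8$ and $\chi(G)=3=n-5$ \cite{royle}. Brenti \cite{brenti} showed that there is no exception with $\chi(G)\geq n-2$, and Brown and Erey \cite{BE} extended this to $\chi(G)\geq n-3$, as Brenti had conjectured. One value remained. Brown and Erey checked it by computer for $n=10$, and posed the following:

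\begin{question}\cite{BE}
Is there a graph $G$ of order $n$ with $\chi(G)=n-4$ such that $\sigma(G,x)$ has a nonreal root?
\end{question}

\noindent We prove that there is none (Theorem~\ref{main}). Thus the condition $\chi(G)=n-k$ forces real roots exactly when $k\leq 4$. For every larger $k$, we show that it still forces all roots outside a disc depending only on $k$ to be real (Theorem~\ref{bounded}). The disc must grow with $k$, since the roots of $\sigma$-polynomials turn out to be dense in $\mathbb{C}$ (Theorem~\ref{dense}). Density on the negative real axis was proved in \cite{BE2}, where the closure in $\mathbb{C}$ was left as a question.

\section{Background on $\sigma$-polynomials}

This section fixes notation and collects the published results that we need. It is convenient to work with the complement $H=\overline{G}$. We write $h(H,x)=\sigma(\overline{H},x)$; this polynomial enumerates the partitions of $V(H)$ into cliques, which we call {\em blocks}. Let $\theta(H)=\chi(\overline{H})$ be the least possible number of blocks, and put
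\[ \df(H)=|V(H)|-\theta(H). \]
This parameter is additive over components and does not increase when a vertex is deleted. It is at least the size of any matching of $H$, and at most the size of any vertex cover.

\begin{theorem}\cite{brenti,royle}\label{operations}
\begin{enumerate}[(i)]
\item The polynomial $h(H,x)$ is multiplicative over the components of $H$.
\item If $\sigma(G_1,x)$ and $\sigma(G_2,x)$ have only real roots and $G_1\cap G_2$ is complete, then $\sigma(G_1\cup G_2,x)$ has only real roots.
\end{enumerate}
\end{theorem}

\begin{theorem}\cite{BE,royle,HL}\label{known}
The polynomial $h(H,x)$ has only real roots in each of the following cases:
\begin{enumerate}[(i)]
\item $H$ is triangle-free;
\item $\df(H)\leq 3$;
\item $\df(H)=4$ and $H$ has order at most $9$.
\end{enumerate}
\end{theorem}

Part (iii) comes from the computer classification in \cite{royle} of the exceptions of order at most $9$; see \cite[Section 4]{BE}. It also follows, by adding isolated vertices to $H$, from the check of order $10$ reported in \cite{BE}. It is the only computer result that we use, apart from the smaller one on which (ii) relies.

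A graph is {\em vertex-critical} if deleting any vertex lowers its chromatic number. The vertex-critical graphs with $\chi\leq 3$ are $K_1$, $K_2$ and the odd cycles. The next result is Stehl\'{\i}k's strengthening of a theorem of Gallai \cite{gallai}.

\begin{theorem}\cite{stehlik}\label{critical}
Let $G$ be a vertex-critical graph with connected complement. For each vertex $v$, the graph $G-v$ has a $(\chi(G)-1)$-colouring in which all colour classes have at least two vertices. In particular, $|V(G)|\geq 2\chi(G)-1$.
\end{theorem}

A graph is {\em factor-critical} if deleting any vertex leaves a graph with a perfect matching. By a theorem of Lov\'asz \cite{lovasz}, every such graph other than $K_1$ can be built from an odd cycle by successively adding open or closed ears with an odd number of edges.

Let $\mu(Q,\lambda)=\sum_i(-1)^i\nu_i\lambda^{|V(Q)|-2i}$, where $\nu_i$ is the number of $i$-edge matchings of $Q$. Heilmann and Lieb \cite{HL} (see also \cite{godsil}) proved that its roots are real and are interlaced by those of $\mu(Q-a,\lambda)$ for each vertex $a$. They also proved that, for distinct vertices $a$ and $b$,
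\begin{equation}\label{CD}
\mu(Q-a,\lambda)\mu(Q-b,\lambda)-\mu(Q,\lambda)\mu(Q-a-b,\lambda)=\sum_{R}\mu(Q-V(R),\lambda)^2,
\end{equation}
where $R$ runs over the paths from $a$ to $b$.

Finally, a complex polynomial is {\em stable} if it is nonzero whenever all its variables have positive imaginary part.

\begin{theorem}\cite{BB}\label{symbol}
Let $T$ be a linear operator on the multiaffine complex polynomials in $y_1,\dots,y_s$. If $T\big(\prod_v(y_v+w_v)\big)$ is stable as a polynomial in all the $y_v$ and $w_v$, then $T$ maps each stable polynomial to a stable polynomial or to zero.
\end{theorem}

\section{Main Results}

As in \cite{BE}, we first divide the graphs in question into a few families. We obtain the division from Theorem~\ref{critical}.

\begin{lemma}\label{structure}
Let $H$ be a connected graph of order at least $10$ with $\df(H)=4$. Then there is a set $S\subseteq V(H)$ such that one of the following holds:
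\begin{enumerate}[(i)]
\item $|S|=1$, and $H-S$ consists of isolated vertices and a factor-critical graph $Q$ of order $7$ with $\theta(Q)=4$;
\item $|S|=2$, and $H-S$ consists of isolated vertices and a copy of $C_5$;
\item $|S|=4$, and $S$ is a vertex cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $S$ maximal subject to $\theta(H-S)=\theta(H)$, so that $|S|+\df(H-S)=4$. If $H-S$ has no edges, then (iii) holds. Otherwise let $Q$ be a nontrivial component of $H-S$. Then $\overline{Q}$ is vertex-critical with connected complement, so $\theta(Q)\geq 3$. Theorem~\ref{critical} gives $\df(Q)\geq\theta(Q)-1\geq 2$, and hence $|V(Q)|\leq 2\df(Q)+1\leq 9$. It follows that $S\neq\emptyset$, that $Q$ is the only nontrivial component, and that $\df(Q)\in\{2,3\}$. If $\theta(Q)=3$, then $\overline{Q}$ is an odd cycle, so $Q=C_5$ and (ii) holds. Otherwise $\theta(Q)=4$ and $|V(Q)|=7$, and $Q$ is factor-critical by Theorem~\ref{critical}.
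\end{proof}

When $\df(H)=4$, the polynomial $h(H,x)/x^{\theta(H)}$ is a monic quartic. We put
\[ t=-x, \]
and {\em until Theorem~\ref{main}, all roots and evaluations refer to the variable $t$}. Each family is handled by the following test.

\begin{remark}\label{test}
If a monic real quartic $q$ satisfies $q(t_1)\leq 0$, $q(t_2)\geq 0$ and $q(t_3)\leq 0$ for some $t_1<t_2<t_3$, then it has only real roots. This is clear when the inequalities are strict, and the general case follows by adding a small multiple of the quadratic with values $-1,1,-1$ at $t_1,t_2,t_3$.
\end{remark}

We begin with family (i) of Lemma~\ref{structure}. The possibilities for $Q$ are known, but they are quickly derived. For $I\subseteq\mathbb{Z}_7$, let $C_7(I)$ be the cycle $0,1,\dots,6$ together with the chords $\{i,i+3\}$, $i\in I$. Let $\Theta^+$ consist of a triangle $b_1b_2b_3$ and three paths $za_ib_i$, $1\leq i\leq 3$, and let $\Theta=\Theta^+-b_2b_3$.

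\begin{lemma}\label{seven}
A factor-critical graph $Q$ of order $7$ with $\theta(Q)=4$ is isomorphic to $\Theta^+$ or to one of the six triangle-free graphs in Table~\ref{table}.
\end{lemma}

\begin{proof}
Call a triangle {\em nice} if the other four vertices have a perfect matching. Since $\theta(Q)=4$, there is no nice triangle. An odd ear decomposition of $Q$ therefore starts either with $C_7$, or with a $C_5$ to which an open ear of length $3$ is added. So $Q$ is Hamiltonian or has $\Theta$ as a spanning subgraph.

Suppose that $Q$ contains the cycle $0,1,\dots,6$. A chord $\{i,i+2\}$ creates a nice triangle, and so does a pair of chords $\{i,i+3\}$, $\{i,i+4\}$. Hence $Q=C_7(I)$, where any two elements of $I$ are at cyclic distance at most $2$. Up to rotation, these are the five sets in the table.

Suppose instead that $Q\supseteq\Theta$ is not Hamiltonian. Up to symmetry, the nonedges of $\Theta$ are $zb_1$, $zb_2$, $a_1a_2$, $a_2b_3$ and $b_2b_3$. Adding one of the first three creates a nice triangle, and adding the fourth creates a Hamilton cycle. Only $b_2b_3$ and its mirror image $a_2a_3$ remain, and adding both gives $\theta(Q)\leq3$.
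\end{proof}

For a graph $Q$ and a function $f$ on its partitions $\pi$ into cliques, write
\[ \br{f}=\sum_\pi f(\pi)\,x^{|\pi|-\theta(Q)},\qquad p=\br{1}. \]
For $A\subseteq V(Q)$, let $N_A(\pi)$ be the number of blocks of $\pi$ contained in $A$, and let $A^*$ be the set of edges of $Q$ that meet $A$.

\begin{lemma}\label{one}
If $H$ is as in Lemma~\ref{structure}(i), then $h(H,x)$ has only real roots.
\end{lemma}

\begin{proof}
The vertex of $S$ is adjacent to $m\geq 2$ leaves outside $Q$ and to a nonempty set $A\subseteq V(Q)$. Considering the block that contains this vertex, we get
\[ q:=h(H,x)/x^{m+4}=(m-t)p+\br{N_A}. \]
For a clique $K$ of $Q$, let $w_K=x^{-3}h(Q-K,x)$. Then $\br{N_A}=\sum_{K\subseteq A}w_K$, and $\sum_{K\ni a}w_K=p$ for each vertex $a$. We will see that $p$ has roots $\rho_1<1<\rho_2<\rho_3$, and we apply Remark~\ref{test} at $1,\rho_2,\rho_3$.

\begin{table}[ht]
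\begin{center}
\begin{tabular}{|l|l|r|r|r|r|}
\hline
$Q$ & $p(t)$ & $p(1)$ & $64\,p(9/4)$ & $p(3)$ & $\sum_e\min(w_e(1),0)$\\
\hline
$C_7(\emptyset)$ & $7-14t+7t^2-t^3$ & $-1$ & $-29$ & $1$ & $0$\\
$C_7(\{0\})$ & $9-17t+8t^2-t^3$ & $-1$ & $-9$ & $3$ & $0$\\
$C_7(\{0,1\})$ & $12-21t+9t^2-t^3$ & $-1$ & $-69$ & $3$ & $0$\\
$C_7(\{0,2\})$ & $11-21t+9t^2-t^3$ & $-2$ & $-133$ & $2$ & $-2$\\
$C_7(\{0,1,2\})$ & $16-26t+10t^2-t^3$ & $-1$ & $-209$ & $1$ & $0$\\
$\Theta$ & $8-17t+8t^2-t^3$ & $-2$ & $-73$ & $2$ & $-4$\\
\hline
\end{tabular}
\end{center}
\caption{The triangle-free graphs of Lemma~\ref{seven}}
\label{table}
\end{table}

First let $Q$ be triangle-free. Table~\ref{table} shows that $\rho_1<1$ and $9/4<\rho_2<3<\rho_3$. To check its last column, note that deleting the ends of an edge $e$ leaves one of the following:
\begin{itemize}
\item $P_5$, the disjoint union of $P_3$ and $K_2$, or $C_4$ with a pendant edge, and then $w_e(1)=0$;
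\item $C_5$ or $K_{2,3}$, and then $w_e(1)=1$;
\item $K_{1,3}$ with one edge subdivided, and then $w_e(1)=-1$.
\end{itemize}
The last case occurs only for the two chords of $C_7(\{0,2\})$ and the four edges $za_2,za_3,b_1b_2,b_1b_3$ of $\Theta$. Since $\br{N_A}=|A|p-\sum_{e\in A^*}w_e$ and $m-1+|A|\geq2$, we obtain
\[ q(1)\leq 2p(1)-\sum_e\min(w_e(1),0)\leq 0. \]

With $\lambda=\sqrt{t}$ we have $p=-\mu(Q,\lambda)/\lambda$, $w_a=-\mu(Q-a,\lambda)$ and $w_{ab}=\mu(Q-a-b,\lambda)/\lambda$. By interlacing, $w_a(\rho_2)\geq 0\geq w_a(\rho_3)$ for all vertices $a$. At $t=\rho_2$ or $\rho_3$, identity \eqref{CD} gives $w_aw_b\geq t\,w_{ab}^2$ for each edge $ab$, and so $|w_{ab}|\leq(|w_a|+|w_b|)/3$. As $Q$ has maximum degree at most $3$, it follows that $\sum_{e\subseteq A}|w_e|\leq\sum_{a\in A}|w_a|$. Hence $q(\rho_2)\geq0\geq q(\rho_3)$.

Now let $Q=\Theta^+$, with triangle $T$. Here $p=13-22t+9t^2-t^3$, so $p(1)<0$, $2<\rho_2<3$ and $\rho_3>4$. Also
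\[ w_{za_i}=t^2-5t+4,\quad w_{a_ib_i}=t^2-5t+5,\quad w_{b_ib_j}=t^2-4t+2,\quad w_T=3-t. \]
We have $q=(m-t+|A|)p-L$, where $L=\sum_{e\in A^*}w_e+\min(|A\cap T|,2)\,w_T$. The joint contribution to $L$ of $T$ and its edges is $0$, or $2w_{b_1b_2}+w_T=(t-1)(2t-7)$, or $3w_{b_1b_2}+2w_T=(t-1)(2t-7)+w_{a_1b_1}$. Thus $L$ is a nonnegative combination of
\[ (t-1)(t-4),\qquad t^2-5t+5,\qquad (t-1)(2t-7). \]
Each of these is nonnegative at $1$, negative on $[2,3]$ and positive for $t>4$. So again $q(1)\leq0$ and $q(\rho_2)\geq0\geq q(\rho_3)$.
\end{proof}

For the remaining two families we compare the roots of three polynomials, of degrees $2$, $3$ and $4$, in the manner of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{two}
If $H$ is as in Lemma~\ref{structure}(ii), then $h(H,x)$ has only real roots.
\end{lemma}

\begin{proof}
Let $S=\{u,v\}$ and $Q=C_5$, and let $W$ be the set of the other vertices, so that $|W|\geq3$. Let $u$ and $v$ have neighbourhoods $A$ and $B$ in $Q$, and let them have $d_u$ and $d_v$ neighbours in $W$, of which $m$ are common. As $H$ is connected, we may choose the names so that $A\neq\emptyset$, and $d_u\geq1$ unless $B=\emptyset$. Put $P_u=\br{x+d_u+N_A}$ and $P_v=\br{x+d_v+N_B}$. Then
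\[ q:=h(H,x)/x^{|W|+3}=\br{(x+d_u+N_A)(x+d_v+N_B)+\kappa}, \]
where $\kappa=x$ if $uv\in E(H)$, and $\kappa=-m-N_{A\cap B}$ otherwise.

Let $s=2-t$. Then $p=t^2-5t+5=s^2+s-1$, and we set $\psi=2s-p=1+s-s^2$. If $X_e$ is the indicator of the edge $e$ being a block, then $N_A=|A|-\sum_{e\in A^*}X_e$ and $\br{X_e}=s$. Moreover, $\br{X_eX_f}$ is $s$, $0$ or $1$ according as $e$ and $f$ are equal, adjacent or disjoint. Let $n_0,n_1,n_2$ count the pairs in $A^*\times B^*$ of these three kinds. Expanding, we find that
\begin{equation}\label{delta}
\Delta:=P_uP_v-pq=g-p\br{\kappa},\qquad g=n_0s\psi+(n_1-n_0)s^2+n_2(1-s).
\end{equation}

We claim that $\Delta\geq0$ for $t\geq1/2$, and for all $t\geq 0$ if $B=\emptyset$. In the latter case $\Delta$ is $tp^2$ or $mp^2$, so assume that $B\neq\emptyset$. Each of $A^*$ and $B^*$ is a set of at least two consecutive edges, and the possibilities are as follows.
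\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
sizes & $(n_0,n_1,n_2)$ & sizes & $(n_0,n_1,n_2)$\\
\hline
$2,2$ & $(2,2,0),(1,2,1),(0,1,3)$ & $3,4$ & $(3,5,4),(2,5,5),(2,4,6)$\\
$2,3$ & $(2,3,1),(1,2,3),(0,2,4)$ & $4,4$ & $(4,6,6),(3,7,6),(3,6,7)$\\
$3,3$ & $(3,4,2),(2,4,3),(1,3,5)$ & $j,5$ & $(j,2j,2j)$\\
$2,4$ & $(2,4,2),(2,3,3),(1,3,4)$ & & \\
\hline
\end{tabular}
\end{center}
In every case $0\leq n_2\leq3(n_1-n_0)$. Since $s^2-3s+3>0$, this gives
\begin{equation}\label{tail}
(n_1-n_0)s^2+n_2(1-s)\geq0\qquad\text{for all real }s.
\end{equation}

Suppose that $uv\in E(H)$, so that $\Delta\geq n_0s\psi+tp^2$. If $s\leq-1$ or $0\leq s\leq3/2$, then $s\psi\geq0$. If $-1<s<0$, then $n_0s\psi\geq-5/4$, while $t>2$ and $p\leq-1$. In both cases $\Delta\geq0$.

Suppose that $uv\notin E(H)$. Let $C=A\cap B$ span $\ell$ edges of $Q$, and put $k=|C|-\ell\geq0$. Then $|C^*|=2k+\ell$, so $r:=n_0-2k\geq\ell$. Also $\br{N_C}=|C|p-|C^*|s=-k\psi+\ell(s^2-1)$. Substituting in \eqref{delta},
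\[ \Delta=mp^2+k\psi^2+rs\psi+\ell p(s^2-1)+(n_1-n_0)s^2+n_2(1-s). \]
For $1\leq s\leq3/2$ we have $p,\psi>0$, so $\Delta\geq0$ by \eqref{tail}. For $s\leq1$ we use the inequality $n_2\geq r$. It is immediate except for the triples $(2,2,0)$, $(2,3,1)$ and $(3,4,2)$; for these $C$ is a vertex or an edge, so $k=1$ and it holds again. Therefore
\[ \Delta\geq r(1+s^2-s^3)+\ell p(s^2-1)\geq\ell(s^4-s^2-s+2)\geq0, \]
and the claim is proved.

Let $r_1<2<r_2$ be the roots of $p$. The cubic $P_u=(d_u-t+|A|)p-|A^*|s$ is negative at $r_1$, positive at $r_2$, and has leading term $-t^3$. So it has roots $\rho_1<r_1<\rho_2<r_2<\rho_3$. They are nonnegative, because $P_u$ has nonnegative coefficients as a polynomial in $x$. If $d_u\geq1$ and $0\leq t\leq1/2$, then $|A^*|\leq2|A|$ gives $P_u\geq(1-t)p-|A|\psi\geq11/8-5/4>0$, so in that case $\rho_1>1/2$. The claim now gives $pq=-\Delta\leq0$ at each $\rho_i$. The signs of $p$ at these points are $+,-,+$, and Remark~\ref{test} applies.
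\end{proof}

To treat vertex covers we need a formula for $h(H,x)$. Let $S$ be a vertex cover of $H$, of any size, and let $W=V(H)\setminus S$. For $\emptyset\neq B\subseteq S$, let $m_B$ be the number of vertices of $W$ adjacent to all of $B$, and write $d_v=m_{\{v\}}$. For $T\subseteq S$, put $P_T=x^{-|W|}h(H[T\cup W],x)$.

\begin{lemma}\label{expansion}
We have
\[ P_T=\sum_{\pi}\prod_{B\in\pi}\kappa_B, \]
where $\pi$ runs over all set partitions of $T$. Here $\kappa_{\{v\}}=x+d_v$; for $|B|\geq2$, we have $\kappa_B=x$ if $B$ is a clique, and $\kappa_B=u_Bm_B$ otherwise. The constant $u_B$ depends only on $H[B]$, and it vanishes if $\overline{H}[B]$ is disconnected. It is $-1$ for a nonadjacent pair, and it is $2$, $1$, $0$ for a triple spanning $0$, $1$, $2$ edges, respectively.
\end{lemma}

\begin{proof}
Take commuting variables $z_v$, $v\in S$, with $z_v^2=0$, and write $z^B=\prod_{v\in B}z_v$. For $A\subseteq S$, let $C_A=\sum z^K$, summed over all cliques $K\subseteq A$, including the empty one. Every block lies in $S$ or contains exactly one vertex of $W$, so
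\[ \sum_TP_Tz^T=\exp\big(x(C_S-1)\big)\prod_{w\in W}C_{N(w)}. \]
Define $u_B$ by $\log C_S=\sum_Bu_Bz^B$. Setting variables to zero gives $\log C_A=\sum_{B\subseteq A}u_Bz^B$. If $\overline{H}[B]$ is disconnected, then $C_B$ is a product of polynomials in disjoint sets of variables, so $u_B=0$. The right-hand side above is therefore $\exp(\sum_B\kappa_Bz^B)$, and the formula follows. The listed values come from expanding the logarithm.
\end{proof}

\begin{lemma}\label{four}
Let $H$ be as in Lemma~\ref{structure}(iii). Suppose that $H[S]$ has an edge, that $\overline{H}[S]$ is connected, and that $m_S=0$. Then $h(H,x)$ has only real roots.
\end{lemma}

\begin{proof}
The graph $H[S]$ either has an isolated vertex, or is $P_4$ or $2K_2$. We label $S=\{1,2,3,4\}$ so that $12$ is an edge and one of the following holds:
\begin{enumerate}[(a)]
\item $4$ is isolated in $H[S]$;
\item $H[S]$ is the path $1,2,3,4$, with $d_3\geq d_2$, and with $d_1\geq d_4$ if $d_3=d_2$;
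\item $H[S]$ has just the edges $12$ and $34$, and $d_3=\max_id_i$.
\end{enumerate}
Every $d_i$ is at least $1$, since no three vertices cover $H$. Put
\[ y_i=d_i-t,\quad a_{ij}=-\kappa_{ij},\quad c=\kappa_{123},\quad \alpha=m_{134},\quad \beta=m_{234},\quad P=P_{12}. \]
Thus $a_{ij}=t$ for an edge and $a_{ij}=m_{ij}$ for a nonedge. By Lemma~\ref{expansion}, $P_{ij}=y_iy_j-a_{ij}$ and
\begin{align}
P_{123}&=y_3P-a_{13}y_2-a_{23}y_1+c,\label{P3}\\
P_S&=y_4P_{123}-m_{14}P_{23}-m_{24}P_{13}-a_{34}P+m_{124}y_3+\kappa_{134}y_2+\kappa_{234}y_1.\label{P4}
\end{align}

We first establish some inequalities for $t>0$. Let $\varphi_i=y_i^2-y_i+t=(y_i-1)^2+d_i-1$, which is positive. Define
\begin{align*}
E_1&=PP_{23}-y_2P_{123}=a_{13}y_2^2-cy_2+a_{23}t,\\
E_2&=PP_{13}-y_1P_{123}=a_{23}y_1^2-cy_1+a_{13}t,\\
E_3&=a_{13}\varphi_2+a_{23}\varphi_1-c(y_1+y_2-1).
\end{align*}
We use the fact that $(d-t)^2+t\geq d-1/4$ for all real $d$. If $\{1,2,3\}$ spans two edges, then $c=0$ and all the $E_i$ are positive. If it spans three edges, then $a_{13}=a_{23}=-c=t$, and
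\[ E_1=t(y_2^2+d_2),\quad E_2=t(y_1^2+d_1),\quad E_3=t(y_1^2+y_2^2+2t-1) \]
are again positive. If it spans one edge, then $c=m_{123}\leq\min(a_{13},a_{23})$, and
\begin{align*}
E_1&=(a_{13}-c)y_2^2+(a_{23}-c)t+c\varphi_2,\\
E_3&=(a_{13}-c)\varphi_2+(a_{23}-c)\varphi_1+c\big((y_1-1)^2+(y_2-1)^2+2t-1\big),
\end{align*}
with a symmetric formula for $E_2$. If $c$ and $m_{124}$ are both positive, then $d_1,d_2\geq2$ because $m_S=0$, and the coefficient of $c$ in the last bracket is at least $1/2$. So in all cases
\begin{equation}\label{Epos}
E_1\geq0,\qquad E_2\geq0,\qquad m_{124}E_3\geq0,
\end{equation}
and $E_1+E_2>0$ unless $a_{13}=a_{23}=0$. Since $m_S=0$, we also have $m_{13}-m_{123}\geq\alpha$ and $m_{23}-m_{123}\geq\beta$, whence
\begin{equation}\label{Ebig}
E_1\geq\alpha y_2^2\ \text{ if }13\notin E(H),\qquad E_2\geq\beta y_1^2\ \text{ if }23\notin E(H).
\end{equation}

Assume for now that $a_{13}$ and $a_{23}$ are not both zero. The roots of $P=y_1y_2-t$ satisfy $0<r_1<d_1,d_2<r_2$, and at both of them $-(y_1+y_2)P_{123}=E_1+E_2>0$. Also $P_{123}(0)>0$, since $\theta(H-4)\leq\theta(H)=|W|$. Hence $P_{123}$ has roots $0<\rho_1<r_1<\rho_2<r_2<\rho_3$, at which $P$ has signs $+,-,+$. By Remark~\ref{test}, it is enough to show that $PP_S\leq0$ at each $\rho_i$.

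So let $t$ be a root of $P_{123}$. Then
\[ E_1=PP_{23},\qquad E_2=PP_{13},\qquad E_3=P(P_{13}+P_{23}-y_3). \]
We have $m_{14}\geq m_{124}+\alpha$ and $m_{24}\geq m_{124}+\beta$, again because $m_S=0$. Thus \eqref{P4} and \eqref{Epos} give $-PP_S\geq m_{124}E_3+D\geq D$, where
\[ D=a_{34}P^2+\alpha E_1+\beta E_2-P(\kappa_{134}y_2+\kappa_{234}y_1). \]
We show that $D\geq0$.

In case (a) we have $a_{34}=m_{34}\geq\alpha+\beta$. By the symmetry between $1$ and $2$, it suffices to show that $\alpha(P^2+E_1)\geq\kappa_{134}Py_2$, and we may assume that $\alpha\geq1$. If $13$ is a nonedge, then $\kappa_{134}=2\alpha$, and this follows from $E_1\geq y_2^2$. If $13$ is an edge, then $\kappa_{134}=\alpha$, and we need $P(P+P_{23}-y_2)\geq0$. Now $\{1,2,3\}$ spans at least two edges, so the inequality $E_3>0$, with the roles of $2$ and $3$ exchanged, gives $P_{13}(P+P_{23}-y_2)>0$. Since $PP_{13}=E_2>0$, the required inequality follows.

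In cases (b) and (c) we have $a_{34}=t$ and $\kappa_{134}=\alpha$. Put $U=P_{23}-y_2=y_2(y_3-1)-a_{23}$. By \eqref{Ebig},
\begin{equation}\label{quarter}
\alpha PU=\alpha E_1-\alpha y_2P\geq(\alpha y_2)^2-\alpha y_2P\geq-P^2/4.
\end{equation}
If $t<1/2$, then all $y_i>1/2$, and \eqref{P3} gives
\[ y_3P=(a_{13}-c)y_2+(a_{23}-c)y_1+c(y_1+y_2-1)\geq0. \]
As $P\neq0$, this shows that $P>0$ when $t<1/2$. Recall also that $|W|\geq6$ and that each vertex of $W$ has a neighbour in $S$.

In case (b), $\kappa_{234}=0$ and so $D\geq P(tP+\alpha U)$. By \eqref{quarter} we may assume that $t<1/4$ and $\alpha\geq1$. If $d_3\geq2$, then $U\geq(1-t)^2-t>0$. Otherwise $d_2=d_3=\alpha=1$ and $d_1\geq d_4$. Since $\sum_id_i\geq|W|+2\alpha\geq8$, we have $d_1\geq3$, and
\[ tP+U=t\big(y_2(y_1-1)-t-1\big)\geq t(1-4t+t^2)>0. \]

In case (c), $D=tP^2+\alpha PU+\beta PU'$ with $U'=P_{13}-y_1$, and $\beta PU'\geq-P^2/4$ as in \eqref{quarter}. We may therefore assume that $t<1/2$ and, by symmetry, that $\alpha U<0$. Since $m_S=0$,
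\[ d_2\geq m_{23},\qquad d_3\geq m_{23}+1,\qquad \sum_id_i\geq|W|+2\alpha+m_{23}\geq8+m_{23}. \]
If $m_{23}=0$, then $U<0$ forces $d_3=1$ and so $\sum_id_i=4$, which is impossible. If $m_{23}\geq2$, then $U\geq(m_{23}-t)^2-m_{23}>0$, which is also impossible. Hence $m_{23}=1$, $\sum_id_i\geq9$ and $d_3\geq3$. Now the inequality $(d_2-t)(d_3-1-t)<1$ forces $d_2=1$, $d_3=3$ and $t>1/4$. If $\beta U'<0$ as well, then in the same way $d_1=1$, so that $\sum_id_i\leq8$, a contradiction. Thus $\beta U'\geq0$ and $D\geq(t-1/4)P^2\geq0$.

It remains to consider $a_{13}=a_{23}=0$, in which case $c=\alpha=\beta=0$. Replace $a_{13}$ by a small constant $\varepsilon>0$ in the formulas for $P_{13}$, $P_{123}$ and $P_S$. Then \eqref{Epos} still holds, $E_1+E_2>0$, $P_{123}(0)>0$, and $D=a_{34}P^2\geq0$. The argument above shows that the modified quartic has only real roots, and we let $\varepsilon\to0$.
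\end{proof}

We can now answer the question of Brown and Erey. From here on, roots are again taken in the variable $x$.

\begin{theorem}\label{main}
If $G$ is a graph of order $n$ with $\chi(G)\geq n-4$, then $\sigma(G,x)$ has only real roots. For each $k\geq5$, this fails for some graph with $\chi(G)=n-k$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least order, and let $H=\overline{G}$. Every proper induced subgraph of $G$ satisfies the hypothesis, and hence the conclusion. By Theorems~\ref{operations}(i) and~\ref{known}, the graph $H$ is connected, contains a triangle, has order at least $10$, and has $\df(H)=4$. By Lemmas~\ref{structure}, \ref{one} and~\ref{two}, it has a vertex cover $S$ of size $4$. As $H$ is not bipartite, $H[S]$ has an edge.

The set $W=V(G)\setminus S$ is a clique of $G$. If $S$ splits into nonempty parts $S_1,S_2$ with no edge of $G$ between them, then $G=G[S_1\cup W]\cup G[S_2\cup W]$. If some $w\in W$ is adjacent in $H$ to all of $S$, then $G=(G-w)\cup G[W]$. In either case Theorem~\ref{operations}(ii) gives a contradiction. So $G[S]$ is connected and $m_S=0$, and Lemma~\ref{four} gives the final contradiction.

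For the second assertion, start with one of the exceptions of order $8$ and chromatic number $3$ from \cite{royle}, and add $k-5$ components $K_2$ to its complement.
\end{proof}

Although nonreal roots occur for every $k\geq5$, they cannot be large.

\begin{theorem}\label{bounded}
For each $k$ there is a constant $R_k$ such that, if $G$ has order $n$ and $\chi(G)\geq n-k$, then every root of $\sigma(G,x)$ with $|x|>R_k$ is real.
\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence of graphs $H$ with $\df(H)\leq k$, and of roots $x$ of $h(H,x)$, such that $\eta:=\im x>0$ and $|x|\to\infty$. All limits are taken along this sequence.

The vertices of a maximal matching of $H$ form a vertex cover $S$ with $|S|\leq2k$. Passing to a subsequence, we may assume that $H[S]$ is a fixed graph and that, for each $A\subseteq S$, the number of vertices outside $S$ with neighbourhood $A$ is constant or tends to infinity. Move the vertices in the constant classes into $S$. Then $H[S]$ is still fixed, and each $m_B$ is always zero or tends to infinity. Let $s=|S|$ and $\varepsilon=2^{-s}$.

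If $\re x\geq0$, then $|\kappa_{\{v\}}|\geq\max(|x|,d_v)$, and $\kappa_B=O(|\kappa_{\{v\}}|)$ for every $v\in B$. In Lemma~\ref{expansion} the partition into singletons then dominates, so $P_S\neq0$ once $|x|$ is large. We may therefore assume that $t=-x$ has positive real part. Square roots below are principal values.

For a family $\gamma=(\gamma_B)_{\emptyset\neq B\subseteq S}$ of complex numbers, let
\[ T_\gamma=\exp\Big(\sum_B\gamma_B\prod_{v\in B}\frac{\partial}{\partial y_v}\Big),\qquad F_\gamma(y)=T_\gamma\prod_{v\in S}y_v. \]
Thus $F_\gamma$ is a sum over set partitions of $S$, in which a singleton $\{v\}$ has weight $y_v+\gamma_{\{v\}}$ and any other part $B$ has weight $\gamma_B$. The operator $T_\gamma$ is invertible and maps $\prod_v(y_v+w_v)$ to $F_\gamma(y+w)$. By Theorem~\ref{symbol}, if $F_\gamma$ and $F_{\gamma'}$ are stable, then so is $F_{\gamma+\gamma'}=T_\gamma F_{\gamma'}$. We will write $\kappa$ as a sum of families that come from determinants.

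For a pair $e\subseteq S$, let $a_e=-\kappa_e$, which is $t$ or $m_e$. For each $B$ with $|B|\geq3$ and $\kappa_B\neq0$, choose a cycle $Z_B$ with vertex set $B$ in the complete graph on $S$. If $B$ is not a clique of $H$, then $\overline{H}[B]$ is connected, and we choose $Z_B$ to contain at least two nonedges of $H$. Each such nonedge has $a_e\geq m_B\to\infty$. Whether or not $B$ is a clique, it follows that
\[ \zeta_B:=\frac{(-1)^{|B|-1}\kappa_B}{2\prod_{e\in Z_B}\sqrt{\varepsilon a_e}}\longrightarrow0. \]
Let $\omega_\pm=\zeta_B\pm\ii\sqrt{1-\zeta_B^2}$, so that $\omega_+\omega_-=1$ and $\omega_++\omega_-=2\zeta_B$. Distinguish one pair $e_0$ of $Z_B$, taking an edge of $H$ if $Z_B$ contains one. Let $M_B$ be the $S\times S$ matrix with $\sqrt{\varepsilon a_e}$ in the two positions of each $e\in Z_B$ and zeros elsewhere, except that the two entries of $e_0$ are multiplied by $\omega_+$ and $\omega_-$. With $Y=\operatorname{diag}(y_v)$, expansion of the determinant gives $\det(Y+M_B)=F_\gamma$, where $\gamma_B=\kappa_B$, $\gamma_e=\varepsilon\kappa_e$ for $e\in Z_B$, and $\gamma$ is zero elsewhere.

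A pair $e$ lies on $n_e<2^s$ of the cycles. Let $M_e$ have $\sqrt{(1-\varepsilon n_e)a_e}$ in the two positions of $e$ and zeros elsewhere. Then $\det(Y+M_e)=F_\gamma$, where the only possibly nonzero entry of $\gamma$ is $\gamma_e=(1-\varepsilon n_e)\kappa_e$. We have defined $N<2^s$ matrices, and their families add up to $\kappa_B$ for every $B$ with $|B|\geq2$.

Keeping $H$ fixed, regard each matrix $M$ as a function on the circular arc from $|t|$ to $t$. At $|t|$ it is Hermitian. Each nonconstant entry is a bounded multiple of $\sqrt t$ or of $\sqrt t\,\omega_\pm$, and $\zeta_B$ is a constant times a power of $t$ with bounded exponent. Hence the derivative of $M$ is $O(|t|^{-1/2})$. The arc has length at most $\pi\eta/2$, so $M$ differs from a Hermitian matrix by $o(\eta)$ in norm. Eventually, then, $Y+M+\ii\varepsilon\eta I$ has positive definite imaginary part whenever all $\im y_v>0$, and so its determinant is stable.

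Adding the $N$ families, we conclude that $F_\gamma$ is stable when $\gamma_B=\kappa_B$ for $|B|\geq2$ and $\gamma_{\{v\}}=\ii N\varepsilon\eta$. The numbers $y_v=x+d_v-\ii N\varepsilon\eta$ have positive imaginary part, and at this point $F_\gamma$ equals $P_S$. So $h(H,x)\neq0$, a contradiction.
\end{proof}

Together, the last two theorems show that the failure at $n-5$ is slight.

\begin{corollary}\label{five}
For each $\varepsilon>0$, only finitely many graphs $G$ with $\chi(G)=|V(G)|-5$ and no vertex adjacent to all others have a root of $\sigma(G,x)$ with $|\im x|\geq\varepsilon$.
\end{corollary}

\begin{proof}
Otherwise take a sequence of distinct such graphs, with complements $H$. Passing to a subsequence, we may assume that $H$ has a vertex cover $S$ inducing a fixed graph, and that each $m_B$ is constant or tends to infinity. By Theorem~\ref{bounded}, we may also assume that the chosen roots converge to a nonreal number. As $H$ has no isolated vertices, the set $L=\{v\in S:d_v\to\infty\}$ is nonempty. By Lemma~\ref{expansion}, $P_S/\prod_{v\in L}d_v$ converges locally uniformly to the fixed polynomial $P_{S\setminus L}$. So $h(H-L,x)$ has a nonreal root.

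Let $v\in L$. A partition of $H-v$ into the fewest cliques has at most $10$ vertices in blocks that are not singletons. Once $d_v>10$, we can add $v$ to a singleton block, so $\df(H-L)\leq\df(H-v)\leq4$. This contradicts Theorem~\ref{main}.
\end{proof}

Finally, we show that $R_k$ cannot be chosen independently of $k$. We use cliques with pendant paths, a variant of the graphs that Brown and Erey examined numerically in \cite{BE2}.

\begin{theorem}\label{dense}
The roots of $\sigma$-polynomials are dense in $\mathbb{C}$.
\end{theorem}

\begin{proof}
By conjugation, it suffices to find a root in an open disc $\Omega$ whose closure lies in the upper half-plane. Choose a positive integer $b$ such that $\lambda(x)=b+x/(x+1)$ has positive real part at the centre of $\Omega$. Note that $\im\lambda>0$ on the closure of $\Omega$. By Rouch\'e's theorem, there is a disc $\Omega'$ in the right half-plane such that, for all large integers $s$, the function $1/\lambda(x)+(\log x)/s$ takes on $\Omega$ every value in $\Omega'$. For large $s$, the disc $\Omega'$ contains a point $(\log l+(2j+1)\pi\ii)/s$ with integers $j$ and $l\geq1$. Fix such $s$ and $l$. Then the nonconstant function $xe^{s/\lambda(x)}+l$ has a zero in $\Omega$.

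For $m\geq1$, let $r=sm$ and form $H_m$ from $K_{r+1}$ as follows. Attach $l$ leaves to one vertex, and attach $bm$ leaves and $m$ pendant paths of length two to each of the other $r$ vertices. Let $B_j(x)=h(K_j,x)$, so that $\sum_jB_j(x)\xi^j/j!=\exp(x(e^\xi-1))$. Sorting partitions by the set of vertices of $K_{r+1}$ that share a block with a vertex outside it, we get
\[ \frac{h(H_m,x)}{x^{rbm+l}(x^2+x)^{rm}(m\lambda)^r}=\sum_{j=0}^r\binom rj\frac{B_{j+1}(x)+lB_j(x)}{(m\lambda)^j}. \]
Since $\binom rjm^{-j}\leq s^j/j!$ and $|B_j(x)|\leq B_j(|x|)$, dominated convergence shows that the right-hand side tends uniformly on $\Omega$, as $m\to\infty$, to
\[ \big(xe^{s/\lambda}+l\big)\exp\big(x(e^{s/\lambda}-1)\big). \]
By Hurwitz's theorem, $h(H_m,x)$ has a root in $\Omega$ for all large $m$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} determines exactly which values of $n-\chi(G)$ force real roots. By Newton's inequalities, it also shows that the coefficients of $\sigma(G,x)$ are log-concave whenever $\chi(G)\geq n-4$. Theorem~\ref{dense} settles the three questions that close \cite{BE2}: the imaginary parts of the roots are unbounded, there are roots in the right half-plane, and the closure of the roots is $\mathbb{C}$.

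Two problems remain. First, the proof of Theorem~\ref{bounded} gives no explicit value for $R_k$, and it would be interesting to know how fast the least such constant grows. Second, Corollary~\ref{five} leaves room for infinitely many exceptions with $\chi(G)=n-5$ whose roots approach the real axis. Are there in fact only finitely many, apart from joins with complete graphs?

\end{document}
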